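# EXACT CRITERIA AND RATES FOR THE CONSISTENCY OF BAYES ESTIMATORS OF A BINARY REGRESSION FUNCTION

Claude

*Autonomous unpublished manuscript*

How much must a hierarchical prior penalize complexity? We answer this question for the *uniform mixture priors* in binary regression, which draw the number of jumps of a step function from a distribution $\nu$ and then draw the locations and heights uniformly. Coram and Lalley proved that for every $\nu$ of infinite support the posterior is consistent at every regression function $f\not\equiv 1/2$. We settle the remaining case and give rates. If $k$ is the least point of the support of $\nu$, then the posterior is consistent in probability at $f\equiv1/2$ if and only if $\nu[m,\infty)=o(m^{-(k+1)/4})$. It is almost surely consistent if and only if an explicit series converges. Whenever it is consistent it satisfies an oracle inequality, with no further condition on $\nu$, and the posterior mean satisfies this inequality with no exception at all. For smooth $f$ we find the radius of the posterior to first order and show that long-tailed $\nu$ attain the best possible constant.

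*Key words and phrases.* Consistency, Bayes procedure, binary regression, contraction rate, integral test.

## 1. Introduction.

1.1. *Consistency without tail conditions.* The usual sufficient conditions for a posterior distribution to concentrate near the true parameter [2, 8] require the prior to give exponentially small mass to complicated models. Diaconis and Freedman [6, 7] and Coram and Lalley [5] showed that in binary regression this is unnecessary for certain hierarchical priors, except possibly at one regression function. For the priors of [5] this leaves two questions. What happens at the exceptional function? And how fast does the posterior concentrate when complicated models are not penalized?

1.2. *Binary regression.* A regression function is a Borel function $f:[0,1]\to[0,1]$; functions equal almost everywhere are identified. Under $P_f$ the pairs $(X_i,Y_i)$ are i.i.d., $X_i$ is uniform on $[0,1]$, and the conditional law of $Y_i$ is Bernoulli-$f(X_i)$. The first $n$ pairs generate the $\sigma$-field $\mathcal F_n$.

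Let $\pi_m$ be the law of a step function $g$ whose $m$ split points and $m+1$ heights are independent and uniform on $[0,1]$. The intervals of constancy are the *cells* of $g$, and $M=M(g)$ is the number of split points. A *hierarchy prior* is a probability distribution $\nu$ on $\{0,1,2,\dots\}$ with infinite support, and the associated uniform mixture prior is $\pi^\nu=\sum_m\nu_m\pi_m$. We write $Q^\nu(\cdot\,|\mathcal F_n)$ for the posterior. It is *weakly* (*strongly*) *consistent* at $f$ if, for every $\varepsilon>0$,
$$Q^\nu(\|g-f\|_1>\varepsilon\,|\,\mathcal F_n)\to0$$
in $P_f$-probability ($P_f$-almost surely).

The main theorem of [5] gives weak consistency for all $\nu$ and all $f\not\equiv1/2$. Its authors note that their argument can be extended to strong consistency. Our first result decides both properties for every pair $(\nu,f)$. Put
$$
k=\min\{m:\nu_m>0\},\qquad b=\frac{k+1}4,\qquad a_j=2^{jb}\,\nu[2^j,2^{j+1}),
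$$
and let $\Phi(a)=a\{\log(e+1/a)\}^b$, with $\Phi(0)=0$.

THEOREM 1. *Let $\nu$ be any hierarchy prior. The posterior is strongly consistent at every $f\not\equiv1/2$. At $f\equiv1/2$:*

(a) *it is weakly consistent if and only if $a_j\to0$, that is, if and only if*
$$\nu[m,\infty)=o(m^{-(k+1)/4});\tag{1}$$

(b) *it is strongly consistent if and only if*
$$\sum_j\Phi(a_j)<\infty.\tag{2}$$

*If (2) fails, then $\limsup_nQ^\nu(\|g-\frac12\|_2>\frac1{20}\,|\,\mathcal F_n)=1$ almost surely under $P_{1/2}$.*

For example, suppose that $\nu_0>0$ and $\nu_m\asymp m^{-5/4}(\log m)^{-\beta}$. At $1/2$ the posterior is inconsistent for $\beta\le0$, weakly but not strongly consistent for $0<\beta\le1$, and strongly consistent for $\beta>1$. If instead $\nu_m\asymp m^{-5/4}(\log m)^{-1}(\log\log m)^{-\beta}$, it is strongly consistent exactly when $\beta>5/4$.

1.3. *Rates of concentration.* Let $p_g(x,y)=g(x)^y(1-g(x))^{1-y}$ be the density of one observation, and let $h(f,g)=\|\sqrt{p_f}-\sqrt{p_g}\|_2$ be the Hellinger distance. Then $\|f-g\|_1\le\|f-g\|_2\le h(f,g)$. Let $\mathcal S_m$ be the set of right-continuous step functions into $[0,1]$ with at most $m$ jumps. Define
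$$
\chi^2(f,g)=\int_0^1\frac{(f-g)^2}{g(1-g)},\qquad \Delta_m(f)=\inf_{g\in\mathcal S_m,\ 0<g<1}\chi^2(f,g),
$$
and, for $n>k$,
$$
H_{m,n}=(m+1)\log\frac{en}{m+1},\qquad R_n=\min_{m<n}\Big\{n\Delta_m(f)+H_{m,n}+\log\frac1{\nu_m}\Big\}.
$$
Approximating $\eta+(1-2\eta)f$ by step functions with values in $[\eta,1-\eta]$, and letting $\eta\to0$, shows that $\Delta_m(f)\to0$. Thus $\log n\le R_n=o(n)$ for all $f$ and $\nu$.

THEOREM 2. *There is an absolute constant $C$ such that the following holds for every hierarchy prior $\nu$. If $f\not\equiv1/2$, then $P_f$-almost surely*
$$Q^\nu(h^2(g,f)>CR_n/n\,|\,\mathcal F_n)=o(e^{-R_n}).\tag{3}$$
*If $f\equiv1/2$, the left side tends to zero in probability under (1) and almost surely under (2). For every $f$, with no exception, the posterior mean $\hat f_n$ almost surely satisfies*
$$h^2(\hat f_n,f)\le CR_n/n\qquad\text{for all large }n.\tag{4}$$

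In particular, the posterior mean is strongly consistent for all $\nu$ and all $f$. Only *lower* bounds on $\nu_m$ enter the rate. Suppose that $\log(1/\nu_m)=O(m\log m)$, as for Poisson, geometric and power law priors, and that $f$ is bounded away from $0$ and $1$. Then $(R_n/n)^{1/2}$ is $O((\log n/n)^{\beta/(2\beta+1)})$ if $f$ is Hölder of order $\beta\le1$, and $O((\log n/n)^{1/3})$ if $f$ has bounded variation.

We do not claim that $R_n/n$ is the exact rate at every $f$. For smooth $f$ and the priors just named it is, and the constant can be computed. Put
$$
I=\int_0^1\Big(\frac{f'^2}{f(1-f)}\Big)^{1/3},\qquad
m_n(\theta)=I\Big(\frac{n}{4(1+\theta)\log n}\Big)^{1/3},\qquad
r_n(\theta)=\sqrt{\frac I{48}}\Big(\frac{4(1+\theta)\log n}{n}\Big)^{1/3}.
$$

THEOREM 3. *Let $f\in C^1[0,1]$ be nonconstant, with $0<f<1$.*

(a) *If $\log(1/\nu_m)/(m\log m)\to\theta\in[0,\infty)$, then for every $\eta>0$, almost surely,*
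$$
Q^\nu\Big(\Big|\frac M{m_n(\theta)}-1\Big|<\eta,\ \Big|\frac{h(g,f)}{r_n(\theta)}-1\Big|<\eta\ \Big|\ \mathcal F_n\Big)\to1.\tag{5}
$$

(b) *For every hierarchy prior there is a nonrandom sequence of sample sizes along which, for every $\eta>0$, almost surely, $Q^\nu(h(g,f)\le(1-\eta)r_n(0)\,|\,\mathcal F_n)\to0$.*

Coram and Lalley [5, Section 1.3] suggested that a long-tailed hierarchy prior gives faster concentration at smooth $f$. Theorem 3 confirms this and measures the gain. Geometric and power law priors have $\theta=0$, and no $\nu$ improves on their radius for all large $n$, even by a constant factor. A Poisson prior has $\theta=1$ and loses exactly the factor $2^{1/3}$.

1.4. *Relation to other work.* The mechanism of inconsistency at $1/2$ was discovered by Diaconis and Freedman [6, 7] for priors on dyadic partitions. They located the critical geometric rate of decay of the hierarchy weights (see also [4, Chapter 2]), and the exponent in (1) is the counterpart of theirs. We know of no earlier criterion that is exact at the critical rate, or that separates weak from strong consistency in this problem. The division into three zones also comes from [6] and [5].

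Contraction rates for priors on step functions, trees and free-knot splines have been obtained by Belitser and Serra [3], van der Pas and Ročková [14], Ročková and van der Pas [12] and Han [10], the last in oracle form. These results use priors on the model size that decay at least exponentially. The idea that a large model is penalized by the small prior mass of its balls appears in [9, 13, 17], and it underlies our Proposition 4. Testing against a mixture, rather than against each of its components, goes back to Barron [1]. Lemma 3 is an instance of the bracketing inequality of Wong and Shen [16], and the test in Proposition 10 is a coincidence test in the spirit of Paninski [11]. We do not use the theorem of [5] or its large deviations analysis.

1.5. *Overfitting and coincidences.* When $m\ll n$, each split point costs a factor of about $(m/n)^{1/2}$ in predictive probability, whatever $\nu$ may be (Section 3). When $m$ is of order $n$ or more, a function drawn from $\pi_m$ has local averages near $1/2$, so a linear statistic distinguishes it from any $f\not\equiv1/2$. At $f\equiv1/2$ the only evidence against $\pi_m$ comes from the roughly $n^2/m$ pairs of covariates that share a cell (Section 4).

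Models with $m\ge n^2$ therefore keep their prior weight, and they compete with the smallest model, whose weight is of order $n^{-(k+1)/2}$. This explains (1). Condition (2) accounts for rare runs of agreeing pairs (Section 5). Theorem 3 is proved in Section 6.

## 2. Preliminaries.

2.1. *Likelihood ratios.* Fix the true function $f$. For a set $\mathcal A$ of step functions put
$$
\ell_n(g)=\prod_{i\le n}\frac{p_g}{p_f}(X_i,Y_i),\qquad L_{m,n}(\mathcal A)=\int_{\mathcal A}\ell_n\,d\pi_m,\qquad L_n(\mathcal A)=\sum_m\nu_mL_{m,n}(\mathcal A).
$$
We omit $\mathcal A$ when it is the whole space. Bayes' formula reads $Q^\nu(\mathcal A|\mathcal F_n)=L_n(\mathcal A)/L_n$. Positive constants $c,C$ may change from line to line.

For a random variable $\xi\ge0$ let $\omega(\xi)=E_f(1\wedge\xi)$. Then
$$\omega\Big(x\sum_i\xi_i\Big)\le x\sum_i\omega(\xi_i)\qquad(x\ge1),\tag{6}$$
and $\sum\omega(\xi_i)<\infty$ implies $\sum\xi_i<\infty$ almost surely. For every $\mathcal F_n$-measurable $\psi\ge0$ we have $E_f[\ell_n(g)\psi]\le E_g\psi$. Hence, for a measure $\pi$ of mass at most one and a possibly randomized test $\phi$ based on $n$ observations,
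$$\omega\Big(\int\ell_n\,d\pi\Big)\le E_f\phi+\int E_g(1-\phi)\,\pi(dg).\tag{7}$$
If $(\xi_n)$ is a nonnegative martingale, then $1\wedge\xi_n$ is a supermartingale. The maximal inequality gives
$$
P_f\Big\{\sup_{n'\ge n}\xi_{n'}\ge x\Big\}\le\frac{\omega(\xi_n)}x\quad(0<x\le1),\qquad
\omega\Big(\sup_{n'\ge n}\xi_{n'}\Big)\le2\sqrt{\omega(\xi_n)}.\tag{8}
$$
The second bound follows by integrating the square root of the first.

2.2. *Priors on regression functions.* We need two properties of $\pi_m$. Throughout, $d=m+1$.

LEMMA 1. *For all $f$, all $\varepsilon,s>0$ and all integers $r\ge1$,*
$$\pi_m\{\|g-f\|_2\le\varepsilon\}\le(7\varepsilon)^d,\tag{9}$$
$$\pi_m\{\|g-f\|_2\le\varepsilon,\text{ and at least $r$ cells have length}\le s\}\le2(14\varepsilon)^d(2ds)^{r/2}.\tag{10}$$

PROOF. The vector $D$ of cell lengths is uniform on the simplex. Given the cells, $\|g-f\|_2\le\varepsilon$ confines the heights to an ellipsoid of volume at most $\pi^{d/2}\Gamma(d/2+1)^{-1}\varepsilon^d\prod_iD_i^{-1/2}$. So for any set $U$ of length vectors,
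$$
\pi_m\{\|g-f\|_2\le\varepsilon,\ D\in U\}\le\frac{\pi^d\,\Gamma(d)}{\Gamma(d/2)\Gamma(d/2+1)}\,\varepsilon^d\,\mathrm{Dir}(U),
$$
where Dir is the Dirichlet$(\frac12,\dots,\frac12)$ law. By the duplication formula the constant is at most $(2\pi)^d$. This proves (9).

Under Dir we may write $D_i=\xi_i^2/|\xi|^2$ with $\xi$ standard normal in $\mathbb R^d$. Then $D$ is independent of the event $\{|\xi|^2\le2d\}$, which has probability at least $1/2$. So $r$ specified coordinates are all at most $s$ with probability at most $2P\{\xi_1^2\le2ds\}^r\le2(2ds)^{r/2}$. There are at most $2^d$ ways to specify them. □

LEMMA 2. *If $|\varphi|\le1$ and $\lambda\in\mathbb R$, then*
$$\int\exp\Big\{\lambda\int_0^1\varphi\,(2g-1)\Big\}\,\pi_m(dg)\le e^{2\lambda^2/d}.$$

PROOF. If $|\lambda|\ge d/2$, the trivial bound $e^{|\lambda|}$ suffices. Otherwise integrate out the heights. By their independence and symmetry, the left side is at most $E\prod_i\cosh(\lambda D_i)$. Write $D=\xi/\sum_i\xi_i$ with i.i.d. standard exponentials $\xi_i$, so that $D=E(\xi/d\,|\,D)$. The product is a convex function of $D$, so Jensen's inequality bounds its mean by $(1-\lambda^2/d^2)^{-d}\le e^{2\lambda^2/d}$. □

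2.3. *A uniform bound for the likelihood.* The following lemma is proved in Appendix A. Note that $H_{m,n}$ increases with $m$ for $m<n$.

LEMMA 3. *Let $m<n$ and $t\ge64H_{m,n}$. Outside an event of $P_f$-probability at most $e^{-t/8}$, every $g\in\mathcal S_m$ with $nh^2(g,f)\ge t$ satisfies $\ell_n(g)\le e^{-t/8}$.*

## 3. Beginning and middle zones.

3.1. *The cost of a split point.*

PROPOSITION 4. *For every $f$ and all $m<n$,*
$$\omega(L_{m,n})\le2e^{-8H_{m,n}}+\big(56\sqrt{H_{m,n}/n}\big)^{d}.\tag{11}$$
*There is an absolute constant $\delta\in(0,1/4)$ such that $\omega(L_{m,n})\le e^{-H_{m,n}/3}$ whenever $d\le4\delta n$.*

PROOF. Apply Lemma 3 with $t=64H_{m,n}$. The set $\{nh^2\ge t\}$ gives the first term. The expected contribution of its complement is at most its prior mass, which (9) bounds by the second term. Finally, with $x=d/n$ we have $H_{m,n}/n=x\log(e/x)$ and $e^{-H_{m,n}}=(x/e)^d$, and $56\sqrt{x\log(e/x)}\le\frac12(x/e)^{1/3}$ for small $x$. □

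Fix this $\delta$, and let $\bar m_n$ be the least power of $2$ that is at least $\delta n$. The *end zone* is the range $m\ge\bar m_n$.

COROLLARY 5. *Let $s_n\ge\log n$. For every $f$, and every $\nu$ (which may depend on $n$), almost surely*
$$L_n\{M<\bar m_n,\ \max(H_{M,n},\,nh^2(g,f))>768s_n\}=o(e^{-s_n}).$$

PROOF. The sum of $\omega(L_{m,n})$ over those $m<\bar m_n$ with $H_{m,n}>12s_n$ is at most $ne^{-4s_n}\le n^{-2}e^{-s_n}$. By (6), these $m$ contribute $o(e^{-s_n})$ almost surely. If any $m<\bar m_n$ remain, apply Lemma 3 to the largest of them, with $t=768s_n$, and use the Borel–Cantelli lemma. □

3.2. *The total mass.*

LEMMA 6. *There is an absolute constant $C_1$ such that, for all $f$ and $\nu$, almost surely $L_n\ge e^{-C_1R_n}$ for all large $n$.*

PROOF. Let $m$ attain the minimum defining $R_n$, and put $\eta=d/(4n)$. Choose $g_0\in\mathcal S_m$ with $0<g_0<1$ and $\chi^2(f,g_0)\le\Delta_m(f)+\eta$, and let $g_1$ be $g_0$ truncated to $[2\eta,1-2\eta]$. If $|w-g_1(x)|\le\eta$, then at $x$ we have $|w-g_0|\le3\eta$ and $w(1-w)\ge\max\{\eta/2,\,g_0(1-g_0)/4\}$. Hence
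$$\frac{(f-w)^2}{w(1-w)}\le8\,\frac{(f-g_0)^2}{g_0(1-g_0)}+36\eta.$$

Divide $[0,1]$ into $N=\lceil n/\eta\rceil$ equal bins, and mark $m$ of them, including all that contain a jump of $g_0$. Let $\mathcal A$ consist of the $g$ that have one split point in each marked bin, and whose height on each cell is within $\eta$ of the value of $g_1$ on the unmarked part of that cell (of $1/2$, if that part is empty). The marked bins contribute at most $2m/(N\eta)\le8\eta$ to $\chi^2(f,g)$. Therefore
$$
n\chi^2(f,g)\le8n\Delta_m(f)+13d\quad\text{on }\mathcal A,\qquad \pi_m(\mathcal A)=m!\,N^{-m}(2\eta)^d\ge e^{-CH_{m,n}},
$$
where we used $m!\ge(d/e)^m$. Since $E_f[1/\ell_n(g)]=(1+\chi^2(f,g))^n$, Jensen's inequality gives
$$E_f[1/L_n]\le(\nu_m\pi_m(\mathcal A))^{-1}\sup_{\mathcal A}e^{n\chi^2(f,g)}\le e^{CR_n}.$$
As $R_n\ge\log n$, Markov's inequality and the Borel–Cantelli lemma give the result with $C_1=C+2$. □

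3.3. *The exceptional regression function.* In this subsection $f\equiv1/2$. We write $P=P_{1/2}$ and $\sigma_i=2Y_i-1$. Under $P$ each $L_{m,n}(\mathcal A)$ is a martingale in $n$. Put
$$
\mathcal N=\{\|g-\tfrac12\|_2\le\tfrac1{20}\},\qquad L_n^\circ=L_{k,n}\{\|g-\tfrac12\|_\infty\le n^{-1/4}\}.
$$
By (9), $\pi_m(\mathcal N)\le e^{-m}$.

LEMMA 7. (a) $L_{k,n}\ge(n+1)^{-2b}$.

(b) *The sequence $n^{2b}\sup_{n'\ge n}L_{k,n'}$ is tight.*

(c) *Almost surely, each of $L_n\{k<M<\bar m_n\}$, $L_n(\mathcal N\cap\{M\ge\bar m_n\})$ and $L_{k,n}-L_n^\circ$ is $o(n^{-2b})$.*

PROOF. (a) When the heights are integrated out, a cell with $N$ observations and $s$ successes contributes the factor $2^N/\{(N+1)\binom Ns\}$. This is at least $(N+1)^{-1/2}$, and there are $k+1=4b$ cells.

(b) Arrange the $n$ signs $\sigma_i$ in the order of their covariates, and let $S_i$ be the partial sums. For $B\ge1$ let
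$$G=\{|S_j-S_i|\le Bn^{1/4}(j-i)^{1/4}\text{ for all }0\le i<j\le n\}.$$
Under $P$ the $S_i$ form a simple random walk, and $E|S_j-S_i|^8\le C(j-i)^4$. By the Kolmogorov–Chentsov criterion, $P(G)\to1$ as $B\to\infty$, uniformly in $n$.

Now $E[L_{k,n};G]$ is the probability of $G$ under $\int P_g\,\pi_k(dg)$. Under this law the cell counts $(N_0,\dots,N_k)$ are uniform on their $\binom{n+k}k$ possible values. Given these, the success counts are independent and uniform on $\{0,\dots,N_i\}$. On $G$ the $i$th success count has at most $B(nN_i)^{1/4}+1$ possible values. Thus
$$E[L_{k,n};G]\le(2B)^{k+1}n^{b}\,E\prod_i(N_i+1)^{-3/4}.$$
One count is at least $n/(k+1)$. Summing over the other $k$ bounds the last expectation by $Cn^{-k}n^{-3/4}n^{k/4}=Cn^{-3b}$. So $n^{2b}L_{k,n}$ is tight, and the maximal inequality, applied conditionally on $\mathcal F_n$, gives (b).

(c) The second quantity has mean at most $e^{-\delta n}$. For the others, let $n$ be a power of $2$. At times $n'\in[n,2n)$ they are bounded by the martingales
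$$L_{n'}\{k<M<\bar m_{2n}\}\qquad\text{and}\qquad L_{k,n'}\{\|g-\tfrac12\|_\infty>(2n)^{-1/4}\}.$$
By (8) and the Borel–Cantelli lemma, it suffices to show that both have $\omega=O(n^{-2b-1/8})$ at time $n$.

For the first, (11) gives $\omega(L_{m,n})=O((\log n/n)^{2b+1/2})$ for each fixed $m>k$. The terms with $m_0\le m<\bar m_{2n}$ sum to at most $ne^{-H_{m_0,n}/3}$, which is small enough if the constant $m_0$ is large.

For the second, put $\varepsilon^2=64H_{k,n}/n$. If $\|g-\frac12\|_2\le\varepsilon$ and $\|g-\frac12\|_\infty>(2n)^{-1/4}$, then some cell has length at most $\varepsilon^2\sqrt{2n}$. Lemma 3 and (10) give the bound $2e^{-8H_{k,n}}+C\varepsilon^{k+2}n^{1/4}=O(n^{-2b-1/8})$. □

The two masses in competition are therefore
$$U_n=n^{2b}\nu_kL_n^\circ\qquad\text{and}\qquad T_n=n^{2b}L_n\{M>k\}.$$
Lemma 7 and Bayes' formula immediately give the following.

COROLLARY 8. *Under $P$ the sequence $U_n$ is tight. Almost surely $\liminf U_n\ge\nu_k$, and both $Q^\nu(\mathcal N^c|\mathcal F_n)$ and $1-Q^\nu(M=k,\ \|g-\frac12\|_\infty\le n^{-1/4}\,|\,\mathcal F_n)$ equal*
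$$\frac{T_n}{U_n+T_n}+o(1).$$

On $\mathcal N^c$ we have $\|g-\frac12\|_1>1/200$. So weak (strong) consistency at $1/2$ is equivalent to $T_n/U_n\to0$ in probability (almost surely).

## 4. The end zone.

4.1. *Regression functions other than $1/2$.*

PROPOSITION 9. *If $f\not\equiv1/2$, there is $c>0$ such that for every $\nu$ (which may depend on $n$), almost surely $L_n\{M\ge\bar m_n\}=o(e^{-cn})$.*

PROOF. Let $\varphi=\operatorname{sign}(2f-1)$ and $a=\|2f-1\|_1>0$. Reject $f$ when $\sum_{i\le n}\varphi(X_i)(2Y_i-1)<2an/3$. By Hoeffding's inequality, the error probability is at most $e^{-a^2n/18}$ under $P_f$, and also under every $P_g$ with $\int\varphi\,(2g-1)\le a/3$. By Lemma 2 the other $g$ have $\pi_m$-mass at most $e^{-ma^2/72}$. So (7) gives
$$\omega(L_n\{M\ge\bar m_n\})\le2e^{-a^2n/18}+e^{-\delta a^2n/72},$$
and (6) completes the proof. □

4.2. *Coincidences.* Let $f\equiv1/2$. From now on we ignore indices $j$ with $a_j=0$. Let $\bar\pi_j$ be $\pi^\nu$ conditioned on the *block* $2^j\le M<2^{j+1}$, and put
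$$\bar Q_j=\int P_g\,\bar\pi_j(dg),\qquad \bar L_{j,n}=\int\ell_n\,d\bar\pi_j.$$
Thus $\bar L_{j,n}$ is the density of $\bar Q_j$ with respect to $P$ on $\mathcal F_n$.

PROPOSITION 10. *There are absolute constants $c,C$ such that*
$$\omega(\bar L_{j,n})\le Ce^{-cn^2/2^j}\qquad\text{whenever }2^j\ge\delta n.\tag{12}$$
*Moreover, for all $j\le i$ and all $n,n'$,*
$$E[\bar L_{j,n}\bar L_{i,n'}]\le\exp\{2(n\wedge n')^2/2^i\}.\tag{13}$$

PROOF. With $\gamma=2g-1$ and $\gamma'=2g'-1$,
$$E[\ell_n(g)\ell_n(g')]=(1+\langle\gamma,\gamma'\rangle)^n\le e^{n\langle\gamma,\gamma'\rangle}.\tag{14}$$
So (13) follows from Lemma 2 and the martingale property.

For (12), divide $[0,1]$ into $s=400\cdot2^j$ equal bins, and take a Poisson-$(n/2)$ number of observations. Let $V_i$ be the product of the signs in bin $i$ if that bin contains exactly two observations, and $0$ otherwise. Under each $P_g$ the $V_i$ are independent, and
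$$P_g\{V_i\ne0\}=p:=e^{-\lambda}\lambda^2/2,\qquad E_gV_i=p\gamma_i^2,$$
where $\lambda=n/(2s)\le1/\delta$ and $\gamma_i$ is the average of $\gamma$ on bin $i$. In particular $sp\ge cn^2/2^j$. With $V=\sum V_i$ and $t=1/800$,
$$E_ge^{\pm tV}\le\exp\Big\{spt^2\pm p\sinh t\sum_i\gamma_i^2\Big\}.$$

Under $P$ all the $\gamma_i$ vanish. If $g\notin\mathcal N$ has fewer than $2^{j+1}=s/200$ jumps, then $s^{-1}\sum\gamma_i^2\ge\|\gamma\|_2^2-1/200\ge4t$. So the test that rejects $1/2$ when $V\ge2tsp$ errs with probability at most $e^{-spt^2}$, both under $P$ and under every such $P_g$.

The test needs more than $n$ observations with probability at most $e^{-cn}$; in that case decide arbitrarily. Also $\bar\pi_j(\mathcal N)\le e^{-2^j}$. Both $n$ and $2^j$ are at least $\delta^2n^2/2^j$, so (7) gives (12). □

4.3. *Proof of Theorem 2.* By Lemma 6 and Corollary 5 with $s_n=(C_1+1)R_n$, for every $f$, almost surely
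$$Q^\nu(M<\bar m_n,\ h^2(g,f)>CR_n/n\,|\,\mathcal F_n)=o(e^{-R_n}).\tag{15}$$
If $f\not\equiv1/2$, Proposition 9 and $R_n=o(n)$ give (3). Then (4) follows, because $h^2$ is convex in $g$ and at most $2$, and $e^{-R_n}\le1/n$.

Let $f\equiv1/2$. We show in Section 5 that $T_n\to0$ in probability under (1), and almost surely under (2). With Corollary 8 and (15), this gives the assertion about the posterior.

It remains to prove (4) at $1/2$ for arbitrary $\nu$. Let $K$ be a large absolute constant. By (12), the blocks with $\bar m_n\le2^j<n^2/(KR_n)$ satisfy $\sum_j\omega(\bar L_{j,n})\le Ce^{-(C_1+3)R_n}$. By (6) and Lemma 6, their posterior mass is almost surely $o(e^{-R_n})$.

Let $\mathcal A_n$ be the union of the other blocks of the end zone, and put $x=(8K+2C_1+3)R_n$. By (14) and Lemma 2,
$$
\begin{aligned}
E\iint_{\mathcal A_n\times\mathcal A_n}&\mathbb 1\{n\langle\gamma,\gamma'\rangle>x\}\,\ell_n(g)\ell_n(g')\,\pi^\nu(dg)\pi^\nu(dg')\\
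&\le e^{-x}\iint_{\mathcal A_n\times\mathcal A_n}e^{2n\langle\gamma,\gamma'\rangle}\,\pi^\nu(dg)\pi^\nu(dg')\le e^{-(2C_1+3)R_n}.
\end{aligned}
$$
By Lemma 6, the product of two copies of the posterior almost surely gives this set of pairs mass $o(e^{-R_n})$. Expanding the square, we obtain
$$\Big\|\int_{\mathcal A_n}\gamma\,Q^\nu(dg|\mathcal F_n)\Big\|_2^2\le\frac xn+o(1/n).$$
Together with (15), this shows that $\|2\hat f_n-1\|_2^2\le CR_n/n$ for all large $n$. Since $h^2(\hat f_n,\frac12)\le\|2\hat f_n-1\|_2^2$, (4) follows. □

## 5. Proof of Theorem 1.

Strong consistency at $f\not\equiv1/2$ is contained in (3), so let $f\equiv1/2$. Put $t_{j,n}=n^2/2^j$. By Lemma 7(c), almost surely
$$T_n=T_n'+o(1),\qquad\text{where }\ T_n'=\sum_{j:\,2^j\ge\delta n}a_j\,t_{j,n}^b\,\bar L_{j,n}.\tag{16}$$

5.1. *Weak consistency.* Summing a geometric series shows that (1) is equivalent to $a_j\to0$. Suppose this holds, and let $a_n^*=\sup\{a_j:2^j\ge\delta n\}$. By (6) and (12), for large $n$, the $j$th term of $T_n'$ has
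$$\omega\le\min\{a_n^*t^b,\ C(1+t^b)e^{-ct}\}\le C\{a_n^*\,t^b(1+t^b)e^{-ct}\}^{1/2},\qquad t=t_{j,n}.$$
The $t_{j,n}$ form a geometric progression of ratio $1/2$, so $\omega(T_n')\le C\sqrt{a_n^*}\to0$. Hence $T_n\to0$ in probability, and the posterior is weakly consistent.

Conversely, suppose that $a_j\ge a>0$ for infinitely many $j$. For these $j$ take $n=\lfloor2^{j/2}\rfloor$. Then $E\bar L_{j,n}=1$, and $E\bar L_{j,n}^2\le e^2$ by (13). The Paley–Zygmund inequality gives $P\{\bar L_{j,n}\ge1/2\}\ge1/(4e^2)$. So $P\{T_n\ge a/4\}\ge1/(4e^2)$ for infinitely many $n$. Since $U_n$ is tight, $T_n/U_n$ does not tend to zero in probability. This proves (a).

5.2. *Sufficiency of (2).* Assume (2), so that also $\sum a_j<\infty$. Put $\tau_j=\log(e+1/a_j)$, and let $K$ be a large constant.

For any $J$, the terms of $T_n'$ with $t_{j,n}\le K\tau_j$ have sum at most $K^b\sum_{j\ge J}\Phi(a_j)\bar L_{j,n}$ once $n$ is large. This is a nonnegative martingale whose mean tends to zero as $J\to\infty$. By the maximal inequality, the sum of these terms tends to zero almost surely.

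For the other terms, put
$$\xi_j=\sup\{t_{j,n}^b\bar L_{j,n}:\ \delta n\le2^j,\ t_{j,n}>K\tau_j\},$$
with $\sup\emptyset=0$. Group the $n$ according to $r=\lfloor t_{j,n}\rfloor$, and apply (8) and (12) at the first $n$ of each group. If $K$ is large enough, this gives
$$\omega(\xi_j)\le C\sum_{r\ge K\tau_j-1}(r+1)^be^{-cr/2}\le Ce^{-\tau_j}\le Ca_j.$$
So $\sum a_j\xi_j<\infty$ almost surely, and the terms in question are bounded by a tail of this series. Thus $T_n\to0$ almost surely, and the posterior is strongly consistent.

5.3. *Necessity of (2).* Roughly, block $j$ overtakes the smallest model at some time with probability $\Phi(a_j)$. These events are dependent, so we work with one martingale that combines many blocks.

Suppose that $\sum\Phi(a_j)=\infty$. Since $\Phi(\eta a)\ge\eta\Phi(a)$ for $\eta\le1$, we can choose $1\ge\eta_j\downarrow0$ so that $\alpha_j=\eta_j(a_j\wedge1)$ still has $\sum\Phi(\alpha_j)=\infty$. In this subsection put
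$$\tau_j=\log(e+1/\alpha_j),\qquad p_j=\Phi(\alpha_j)=\alpha_j\tau_j^b,\qquad n_j=\big\lfloor\tfrac12(2^j\tau_j)^{1/2}\big\rfloor.$$
Then $\tau_j\to\infty$ and $p_je^{\tau_j/2}\to0$. The $p_j$ with $\alpha_j<j^{-2}$ are summable. So for every large $J$ there is a finite set $F\subset\{j\ge J:\alpha_j\ge j^{-2}\}$ with $1\le\sum_Fp_j\le2$. On $F$ we have $\tau_j=O(\log j)$. Below, $j$ ranges over $F$, and $o(1)$ refers to $J\to\infty$, uniformly in $j$. Define
$$Z_n=\sum_jp_j\bar L_{j,n},\qquad Z_n'=\sum_jp_j\bar L_{j,n\wedge n_j},\qquad\rho=\inf\{n:Z_n\ge4\}.$$

*Step 1: Block $j$ contributes little before time $n_j$.* For $j\le i$, (13) and convexity give
$$\operatorname{Cov}(\bar L_{j,n_j},\bar L_{i,n_i})\le\exp(2^{j-i}\tau_j/2)-1\le2^{j-i}e^{\tau_j/2}.$$
The terminal value of the martingale $Z'$ therefore has variance at most $8\max_jp_je^{\tau_j/2}=o(1)$. By Doob's inequality, $G=\{\sup_nZ_n'\le3\}$ has $P(G)=1-o(1)$. On $G\cap\{\rho<\infty\}$,
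$$\sum_{j:\,n_j\le\rho}p_j\bar L_{j,\rho}\ge Z_\rho-Z_\rho'\ge1.\tag{17}$$

*Step 2: The size of $\rho$.* For $x\ge1$ we have $\bar Q_j\{\bar L_{j,n}<x\}\le x\,\omega(\bar L_{j,n})$. Since $1/p_j\le e^{\tau_j}$, (12) shows that for a large fixed integer $K$,
$$\bar Q_j\{\rho>Kn_j\}\le\bar Q_j\{\bar L_{j,Kn_j}<4/p_j\}\le Ce^{\tau_j-cK^2\tau_j}=o(1).\tag{18}$$
Let $\mu=\sum_jp_j\bar Q_j$. One observation at most doubles a likelihood ratio, so $Z_\rho\le8$. Hence, for every $\mathcal F_\rho$-measurable event $D\subset\{\rho<\infty\}$,
$$\mu(D)=E[Z_\rho;D]\le8P(D).\tag{19}$$
By (18) and (19), $P\{\rho<\infty\}\ge1/8-o(1)$. Taking expectations in (17) gives $\sum_jp_j\bar Q_j\{n_j\le\rho<\infty\}\ge1/8-o(1)$. Using (18) again,
$$\sum_jp_j\bar Q_j\{n_j\le\rho\le Kn_j\}\ge1/8-o(1).\tag{20}$$

*Step 3: The smallest model has its usual weight at time $\rho$.* We claim that for some constant $B$ and all large $J$,
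$$\bar Q_j\Big\{\max_{n_j\le n\le Kn_j}U_n>B\Big\}\le\frac1{32}.\tag{21}$$
Generate $Kn_j$ observations from $\bar Q_j$ by first drawing a step function from $\bar\pi_j$. Call an observation a *repeat* if its cell contains an earlier covariate. Under $\pi_m$ two covariates share a cell with probability $2/(m+2)$, so the expected number of repeats is at most $K^2n_j^2/2^j=O(\log j)$.

Replace the response of each repeat by a new fair coin toss. Distinct cells have independent heights of mean $1/2$, so the modified sample has law $P$. If $\|g-\frac12\|_\infty\le n_j^{-1/4}$, each replacement changes $\ell_n(g)$ by a factor $1+O(n_j^{-1/4})$. So with probability $1-o(1)$, for all $n\in[n_j,Kn_j]$, the value of $L_n^\circ$ on the original sample is at most twice the value of $L_{k,n}$ on the modified one. Now (21) follows from Lemma 7(b).

*Step 4: Conclusion.* By (20) and (21), $\mu\{\rho<\infty,\ U_\rho\le B\}\ge1/16-o(1)$. So, by (19), the event
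$$D_J=G\cap\{\rho<\infty,\ U_\rho\le B\}$$
has $P(D_J)\ge1/128-o(1)$. On $D_J$, (17) implies that $\rho\ge\min_Fn_j$ and, for large $J$, that
$$T_\rho\ge\sum_{j:\,n_j\le\rho}a_j(\tau_j/5)^b\bar L_{j,\rho}\ge5^{-b}/\eta_J.$$
With probability at least $1/128$, infinitely many of the $D_J$ occur. Then $\limsup T_n/U_n=\infty$, and so $\limsup Q^\nu(\mathcal N^c|\mathcal F_n)=1$ by Corollary 8. The last event is invariant under finite permutations of the data. By the Hewitt–Savage law it has probability one. □

## 6. Proof of Theorem 3.

Let $f$ be as in Theorem 3; constants may now depend on $f$. Put
$$\varepsilon_n=(\log n/n)^{1/3},\qquad\Lambda_n=n\varepsilon_n^2=\frac{\log n}{\varepsilon_n},\qquad A=\frac{I^3}{24},$$
and let $\mathcal K(f,g)=\int p_f\log(p_f/p_g)$. For a step function $g$, let $\bar f_g$ be obtained by averaging $f$ over each cell of $g$. It minimizes both $\|f-\cdot\|_2$ and $\mathcal K(f,\cdot)$ among functions constant on these cells.

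6.1. *Approximation and the lower bound.* The following lemma is proved in Appendix B. Part (a) is the classical asymptotic bound for approximation by step functions with free knots.

LEMMA 11. (a) *As $m\to\infty$, both $\inf_{\mathcal S_m}\mathcal K(f,\cdot)$ and $2\inf_{\mathcal S_m}h^2(f,\cdot)$ are at least $(A-o(1))/m^2$.*

(b) *If $m=m(n)$ and $m\varepsilon_n\to x\in(0,\infty)$, then almost surely*
$$\log L_{m,n}\ge-(A/x^2+x/3+o(1))\Lambda_n.$$

6.2. *The upper bound.* Fix $B\ge1$, and let
$$\mathcal G_n=\{g:\ M(g)+1\le B/\varepsilon_n,\ \|g-f\|_2\le B\varepsilon_n\}.$$
For $\mathcal A\subset\mathcal G_n$ define
$$\mu_n(\mathcal A)=\sum_m\varepsilon_n^{-m}\pi_m(\mathcal A),\qquad W_n(\mathcal A)=\int_{\mathcal A}\ell_n(g)\,e^{n\mathcal K(f,\bar f_g)}\,\mu_n(dg).$$
By (9), $\mu_n(\mathcal G_n)\le e^{O(1/\varepsilon_n)}=e^{o(\Lambda_n)}$.

PROPOSITION 12. (a) *Almost surely $W_n(\mathcal G_n)\le e^{o(\Lambda_n)}$.*

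(b) *For every $\eta>0$ there is $c>0$ such that almost surely, for all large $n$,*
$$W_n\{g\in\mathcal G_n:\|g-\bar f_g\|_2\ge\eta\varepsilon_n\}\le e^{-c\Lambda_n}.$$

The proof uses tests with sharp exponents. Choose $c_0>0$ with $2c_0\le f\le1-2c_0$, and put
$$\Psi_g(v)=-\mathcal K(f,v)+\int_0^1\frac{(g-v)(f-v)}{v(1-v)}.$$

LEMMA 13. *There is $C_2=C_2(f,B)$ with the following property. Let $0<\zeta<1$, and let $\mathcal V$ be a class of functions with $c_0\le v\le1-c_0$ and $\|v-f\|_2\le B\varepsilon_n$. Suppose that $\mathcal V$ is covered by at most $e^{\zeta^2\Lambda_n}$ balls of $L^2$-radius $\zeta\varepsilon_n$. Then there is $G\in\mathcal F_n$ with $P_f(G^c)\le e^{-\zeta^2\Lambda_n}$ and*
$$P_g(G)\le\exp\{n\Psi_g(v)+C_2\zeta\Lambda_n\}\qquad\text{for all }g\in\mathcal G_n,\ v\in\mathcal V.$$

PROOF. Choose a $2\zeta\varepsilon_n$-net of at most $e^{\zeta^2\Lambda_n}$ points inside $\mathcal V$. Let $G$ be the event that
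$$\log\ell_n(v')\le-n\mathcal K(f,v')+C\zeta\Lambda_n$$
for every $v'$ in the net. The summands of $\log\ell_n(v')$ are uniformly bounded, with total variance $O(\Lambda_n)$. For $C$ large, Bernstein's inequality bounds each failure probability by $e^{-2\zeta^2\Lambda_n}$.

Next,
$$E_g[1/\ell_n(v')]=\Big(1+\int\frac{(g-v')(f-v')}{v'(1-v')}\Big)^n,$$
so Markov's inequality gives $P_g(G)\le\exp\{n\Psi_g(v')+C\zeta\Lambda_n\}$. On $[c_0,1-c_0]$, the derivative in $v$ of the integrand of $\Psi_g(v)$ is bounded by $C(|f-v|+|g-v|)$. Hence $|\Psi_g(v)-\Psi_g(v')|\le C\varepsilon_n\|v-v'\|_2$, which extends the bound from the net to $\mathcal V$. □

PROOF OF PROPOSITION 12. The monotone functions from $[0,1]$ to $[0,1]$ can be covered by $e^{C/\varepsilon}$ balls of $L^2$-radius $\varepsilon$ [15, Theorem 2.7.5]. Now $f$ is a difference of two bounded increasing functions, and averaging over cells preserves monotonicity. So for each fixed $\zeta$ the class $\{\bar f_g:g\in\mathcal G_n\}$ is covered by $e^{o(\Lambda_n)}$ balls of radius $\zeta\varepsilon_n$.

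Also $\Psi_g(\bar f_g)=-\mathcal K(f,\bar f_g)$, because $f-\bar f_g$ integrates to zero on every cell. Lemma 13 therefore gives events $G$, with $P_f(G^c)$ summable in $n$, such that
$$E_f[W_n(\mathcal A);G]\le e^{C_2\zeta\Lambda_n}\mu_n(\mathcal A)\qquad(\mathcal A\subset\mathcal G_n).\tag{22}$$
Since $\zeta$ is arbitrary, Markov's inequality and the Borel–Cantelli lemma prove (a).

For (b), fix a small $a>0$, and call a cell *short* if its length is at most $\varepsilon_nn^{-a}$. Let $\mathcal G_n'$ consist of the $g\in\mathcal G_n$ with at least $a/\varepsilon_n$ short cells. By (10),
$$\mu_n(\mathcal G_n')\le e^{o(\Lambda_n)}(2Bn^{-a})^{a/(2\varepsilon_n)}=e^{-(a^2/2-o(1))\Lambda_n}.$$
Use (22) with $C_2\zeta<a^2/4$. Whatever the value of $a$, it follows that almost surely $W_n(\mathcal G_n')\le e^{-a^2\Lambda_n/8}$ for large $n$.

On $\mathcal G_n''=\mathcal G_n\setminus\mathcal G_n'$ we use $v_g=(g+\bar f_g)/2$ instead. This function is constant on the cells of $g$, so
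$$
\Psi_g(v_g)=-\mathcal K(f,v_g)-\int\frac{(g-\bar f_g)^2}{4v_g(1-v_g)}\le-\mathcal K(f,\bar f_g)-\|g-\bar f_g\|_2^2.\tag{23}
$$
Fix $\zeta\in(0,1)$ with $C_2\zeta<\eta^2/2$. We check that Lemma 13 applies to $\{v_g:g\in\mathcal G_n''\}$ if $a$ is small enough. The $\bar f_g$ have already been covered, so it suffices to cover the functions $u=g-\bar f_g$. These satisfy $|u|\le1$ and $\|u\|_2\le B\varepsilon_n$.

Shrink each short cell to its largest subinterval, possibly empty, with endpoints in the grid of mesh $n^{-2}$. Do the same for the other cells with the grid of mesh $\varepsilon_nn^{-2a}$. Let $u'$ equal $u$ on the shrunken cells and zero elsewhere. Then
$$\|u-u'\|_2^2\le2n^{-a}\|u\|_2^2+2Bn^{-2}/\varepsilon_n=o(\varepsilon_n^2).$$
The endpoints are at most $2a/\varepsilon_n$ points of the first grid and at most $2B/\varepsilon_n$ points of the second. They can be chosen in at most $\exp\{(4a+4aB+o(1))\Lambda_n\}$ ways. For each choice, $u'$ lies in a ball of radius $B\varepsilon_n$ in a linear space of dimension $O(1/\varepsilon_n)$, and this ball is covered by $e^{o(\Lambda_n)}$ balls of radius $\zeta\varepsilon_n/2$. So it suffices to take $4a(1+B)<\zeta^2$.

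Let $G$ be the resulting event, and let $\mathcal A=\{g\in\mathcal G_n'':\|g-\bar f_g\|_2\ge\eta\varepsilon_n\}$. By (23),
$$E_f[W_n(\mathcal A);G]\le e^{-\eta^2\Lambda_n/2}\mu_n(\mathcal G_n).$$
Markov's inequality and the Borel–Cantelli lemma complete the proof. □

6.3. *Proof of Theorem 3(a).* The function $\varphi(x)=A/x^2+(1+\theta)x/3$ has the unique minimizer $x_\theta=I\{4(1+\theta)\}^{-1/3}$. Write $\varphi_*=\varphi(x_\theta)$, and note that
$$m_n(\theta)=x_\theta/\varepsilon_n,\qquad r_n(\theta)^2=A\varepsilon_n^2/(2x_\theta^2).$$
We use only the following two consequences of the hypothesis, and we allow $\nu$ to depend on $n$.

(i) For each $B$, uniformly in $m\le B/\varepsilon_n$, we have $\log\nu_m\le-(\theta m\varepsilon_n/3-o(1))\Lambda_n$.

(ii) For some $m=m(n)$ with $m\varepsilon_n\to x_\theta$, we have $\log\nu_m\ge-(\theta x_\theta/3+o(1))\Lambda_n$.

All the statements that follow hold almost surely. By (ii) and Lemma 11(b), $L_n\ge e^{-(\varphi_*+o(1))\Lambda_n}$. Apply Proposition 9, and Corollary 5 with $s_n=(\varphi_*+1)\Lambda_n$. Since $H_{m,n}\sim\frac23B\Lambda_n$ when $m\sim B/\varepsilon_n$, we find that $Q^\nu(\mathcal G_n|\mathcal F_n)\to1$ for a suitable constant $B$.

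For $g\in\mathcal G_n$ put
$$\mathcal E(g)=\mathcal K(f,\bar f_g)/\varepsilon_n^2+(1+\theta)M(g)\varepsilon_n/3.$$
By (i), and because $\log(1/\varepsilon_n)\sim\frac13\log n$,
$$L_n(\mathcal A)\le\exp\Big\{-\Big(\inf_{\mathcal A}\mathcal E-o(1)\Big)\Lambda_n\Big\}W_n(\mathcal A)\qquad(\mathcal A\subset\mathcal G_n).\tag{24}$$
On $\mathcal G_n$ we have $\mathcal K(f,\bar f_g)=O(\varepsilon_n^2)$. So Lemma 11(a) shows that $\inf_{\mathcal G_n}M\to\infty$ and that, uniformly on $\mathcal G_n$,
$$\mathcal E(g)\ge(1-o(1))\,\varphi(M\varepsilon_n)\ge\varphi_*-o(1).\tag{25}$$
By (24), (25) and Proposition 12, for every $\eta>0$ the posterior concentrates on
$$\{g\in\mathcal G_n:\ \mathcal E(g)\le\varphi_*+\eta,\ \|g-\bar f_g\|_2<\eta\varepsilon_n\}.$$
By (25) this forces $M\varepsilon_n\to x_\theta$, and then $\mathcal K(f,\bar f_g)/\varepsilon_n^2\to A/x_\theta^2$, in posterior probability.

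It remains to pass to $h$. The function $f$ is Lipschitz and attains its average in every cell, so $\|f-\bar f_g\|_\infty^3\le C\|f-\bar f_g\|_2^2$, which tends to zero uniformly on $\mathcal G_n$. Taylor's formula then gives $h^2(f,\bar f_g)=(\frac12+o(1))\mathcal K(f,\bar f_g)$. Finally, $h(g,\bar f_g)\le C\|g-\bar f_g\|_2$, because $\bar f_g$ is bounded away from $0$ and $1$. The triangle inequality gives (5). □

6.4. *Proof of Theorem 3(b).* There are infinitely many $m$ with $\nu_m\ge m^{-2}\nu[m,\infty)$. Otherwise $\nu[m,\infty)$ would stay above a positive multiple of $\prod_{i\ge2}(1-i^{-2})>0$.

For these $m$ choose increasing sample sizes $n$ with $m\varepsilon_n\to x_0$. Along this sequence the conditioned priors $\nu(\cdot\,|\,[m,\infty))$ satisfy (i) and (ii) with $\theta=0$, so (5) holds for them. Their posteriors are the $\nu$-posteriors conditioned on $\{M\ge m\}$. Hence, along the sequence, for every $\eta>0$,
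$$Q^\nu(M>(1+\eta)m_n(0)\,|\,\mathcal F_n)\to0\qquad\text{almost surely.}$$
By Lemma 11(a), every $g$ with $M\le(1+\eta)m_n(0)$ has $h(g,f)\ge(1-o(1))r_n(0)/(1+\eta)$. This exceeds $(1-\eta)r_n(0)$ for large $n$. □

## APPENDIX A: PROOF OF LEMMA 3

Put $\eta=d/n$, and divide $[0,1]$ into $n$ equal bins. For $g\in\mathcal S_m$ define $q\ge p_g$ as follows. On bins that contain a jump, let $q=1$. Elsewhere let $q(x,1)=w+\eta$ and $q(x,0)=1-w$, where $w=\eta\lfloor g(x)/\eta\rfloor$. The number of functions $q$ that arise is at most
$$\sum_{i\le m}\binom ni\,(n/d+1)^d\le e^{2H_{m,n}}.$$
Moreover $\|\sqrt q-\sqrt{p_g}\|_2^2\le\int(q-p_g)\le2\eta$, so that $\|\sqrt q-\sqrt{p_f}\|_2^2\ge h^2(g,f)/2-2\eta$. If $nh^2(g,f)\ge t$, it follows that
$$\int\sqrt{qp_f}=\frac12\Big(1+\int q-\|\sqrt q-\sqrt{p_f}\|_2^2\Big)\le1+2\eta-\frac t{4n}.$$
By Markov's inequality applied to the square root,
$$P_f\Big\{\prod_{i\le n}\frac q{p_f}(X_i,Y_i)>e^{-t/8}\Big\}\le e^{2d-3t/16}.$$
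The sum over all such $q$ is at most $e^{4H_{m,n}-3t/16}\le e^{-t/8}$. □

## APPENDIX B: PROOF OF LEMMA 11

For $p,w$ in a compact subinterval of $(0,1)$, both the Kullback–Leibler divergence of Bernoulli-$p$ from Bernoulli-$w$ and twice their squared Hellinger distance equal
$$(1+O(|p-w|))\,\frac{(p-w)^2}{2p(1-p)}.\tag{26}$$
On all of $[0,1]$, both increase as $w$ moves away from $p$.

(a) Fix $\eta\in(0,I\wedge1)$. Divide $[0,1]$ into $S$ equal intervals $J_s$, and put $\kappa_s=\min_{J_s}f'^2/\max_{J_s}f(1-f)$. Take $S$ so large that $\sum_s|J_s|\kappa_s^{1/3}\ge I-\eta$, and that the error term in (26) is at most $\eta$ in absolute value for $p,w\in f(J_s)$.

The jumps of $g\in\mathcal S_m$ cut the $J_s$ into at most $m+S$ pieces. On a piece of length $l$ in $J_s$, moving the height of $g$ to the nearest point of $f(J_s)$ does not increase either loss. After this move $\int(f-g)^2\ge l^3\min_{J_s}f'^2/12$ on the piece, so either loss is at least $(1-\eta)\kappa_sl^3/24$ there. By Hölder's inequality the total is at least
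$$\frac{1-\eta}{24}\cdot\frac{(I-\eta)^3}{(m+S)^2}.$$
Let $m\to\infty$ and then $\eta\to0$.

(b) Fix $\eta>0$, and put $\kappa=f'^2/(f(1-f))$. There is a continuous positive probability density $q$ with $\frac1{24}\int\kappa/q^2<A+\eta$: take $q$ proportional to $(\kappa+c)^{1/3}$ with $c$ small. For small $\eta'>0$, let $\mathcal A$ consist of the $g$ whose $i$th split point is within $\eta'/m$ of the $i/(m+1)$-quantile of $q$ for each $i\le m$, and which satisfy $\|g-\bar f_g\|_\infty\le\eta'\varepsilon_n$. For large $n$,
$$\pi_m(\mathcal A)=m!\,(2\eta'/m)^m(2\eta'\varepsilon_n)^{m+1}=e^{-(x/3+o(1))\Lambda_n}.$$

For $g\in\mathcal A$, the cell containing a point $y$ has length $\{1/q(y)+O(\eta')+o(1)\}/m$. By (26), if $\eta'$ is small and $n$ is large, then $\mathcal K(f,g)\le(A+2\eta)\varepsilon_n^2/x^2$ on $\mathcal A$.

Let $\psi$ be the average of $\log(p_g/p_f)$ under $\pi_m(\cdot\,|\mathcal A)$. Jensen's inequality gives
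$$\log L_{m,n}\ge\log\pi_m(\mathcal A)+\sum_{i\le n}\psi(X_i,Y_i).$$
The summands are uniformly bounded, with mean at least $-(A+2\eta)\varepsilon_n^2/x^2$ and variance $O(\varepsilon_n^2)$. By Bernstein's inequality, the sum falls more than $\eta\Lambda_n$ below its mean with probability at most $e^{-c\Lambda_n}$. The Borel–Cantelli lemma proves (b), since $\eta$ is arbitrary. □
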